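\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\tf}{\vartheta}
\newcommand{\seed}{\mathbf s}
\newcommand{\est}{e_{\mathrm{st}}}
\newcommand{\lra}[1]{\langle #1\rangle}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\divi}{div}
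\DeclareMathOperator{\bconv}{conv_{BL}}

\title{Lattice Newton--Okounkov bodies and polar duality for cluster varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a minimal model of a unimodular cluster variety with a green-to-red sequence, polarized by a boundary divisor with positive coefficients. We show that the faces of the intrinsic Newton--Okounkov body correspond to the log canonical centres of the boundary, and that the denominator of a vertex is the Cartier index of the polarization at the corresponding point. For a Cartier polarization the intrinsic body is therefore the broken line convex hull of finitely many integral points, although its realization in a seed need not be a lattice polytope.

This extends Batyrev's construction to all such cluster varieties, of finite or infinite type. Polar duality pairs the Fano minimal models of a cluster variety that are Gorenstein at their zero-dimensional strata with those of its Fock--Goncharov dual. The posets of strata are opposite, and the general anticanonical divisors on both sides are Calabi--Yau varieties with canonical singularities.

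The toric duality of stringy Hodge numbers does not extend. We give a Gorenstein Fano fourfold of cluster type $A_1$ for which the two Calabi--Yau threefolds have stringy Euler numbers $-496/3$ and $432$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Gross, Hacking, Keel and Kontsevich \cite{GHKK} compactify a cluster variety $\cV$ by means of a positive polytope in the tropical space of its dual $\cV^\vee$. Bossinger, Cheung, Magee and N\'ajera Ch\'avez \cite{BCMN} go in the other direction. To a boundary divisor $D'$ on a minimal model they attach the intrinsic Newton--Okounkov body $\Delta_{\mathrm{BL}}(D')\subset\Trop_\R(\cV^\vee)$. A motivation for this convex geometry is a cluster version of Batyrev's mirror construction \cite{Bat94}, see \cite{FM}.

The toric construction rests on three facts.
\begin{enumerate}
\item An ample Cartier divisor has a lattice polytope.
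\item Polar duality of reflexive polytopes produces pairs of Calabi--Yau varieties.
\item These pairs have mirror stringy Hodge numbers \cite{BB}.
\end{enumerate}
We prove that the first two hold for cluster varieties and that the third fails.

We work over $\C$. Throughout, $\cV$ is a skew-symmetric cluster $\mathcal A$-variety of dimension $d$ with a green-to-red sequence and a cluster ensemble lattice map that is an isomorphism. Our main input is the valuative independence and reciprocity of theta functions, proved by Cheung, Magee, Mandel and Muller \cite{CMMM}.

\subsection{The vertices of an intrinsic Newton--Okounkov body}
Rietsch and Williams found a Newton--Okounkov polytope of $\mathrm{Gr}_3(\C^6)$ with a non-integral vertex \cite[\S9]{RW}. It is observed in \cite{BCMN} that this vertex lies in the interior of a broken line segment. That paper asks whether $\Delta_{\mathrm{BL}}$ is the broken line convex hull of finitely many points. It proves this under a generation hypothesis on the section ring, and shows that degree one suffices for Grassmannians. Degree one suffices for every Cartier polarization in our setting, with no generation hypothesis.

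\begin{theorem*}(Theorems \ref{thm:faces} and \ref{thm:hull})
Let $Y$ be a minimal model of $\cV$ with boundary $D=\sum D_i$, and let $D'=\sum c_iD_i$ be an ample $\Q$-Cartier divisor with all $c_i>0$. The proper faces of $\Delta_{\mathrm{BL}}(D')$ correspond to the log canonical centres of $(Y,D)$, preserving inclusions and dimensions. The body $\Delta_{\mathrm{BL}}(D')$ is the broken line convex hull of its vertices, and the denominator of a vertex is the Cartier index of $D'$ at the corresponding point.
\end{theorem*}

\subsection{Polar duality}
Half-spaces, faces and polars in a tropical space were studied, as convex geometry, by Fr\'ias-Medina and Magee \cite{FM}. We relate them to the geometry of minimal models. Call a polytope $P$ \emph{reflexive} if $P$ and its polar $P^\circ$ have integral vertices, and let $Y_P$ be the associated minimal model.

\begin{theorem*}(Theorems \ref{thm:polar} and \ref{thm:CY})
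The reflexive polytopes are the anticanonical intrinsic Newton--Okounkov bodies of the Fano minimal models whose canonical divisor is Cartier at every zero-dimensional log canonical centre. Polar duality is a bijection between such models of $\cV$ and of $\cV^\vee$, and it reverses the posets of log canonical centres. For $d\ge3$, the general anticanonical divisors $Z\subset Y_P$ and $Z^\vee\subset Y_{P^\circ}$ are Calabi--Yau varieties with canonical singularities.
\end{theorem*}

In particular, every Gorenstein Fano minimal model has a polar dual. The theorem does not assume that the anticanonical systems are base point free.

\subsection{The mirror test}
Mirror stringy Hodge numbers would give $\est(Z)=(-1)^{d-1}\est(Z^\vee)$ for the stringy Euler numbers.

\begin{theorem*}(Theorem \ref{thm:example})
The hypersurface
\[
Y=\{uu'=X^4+W^5\}\subset\PP(1,1,8,10,20,20)
\]
is a Gorenstein Fano minimal model of a cluster variety with one mutable direction, and $|-K_Y|$ is base point free. The associated Calabi--Yau threefolds satisfy $\est(Z)=-496/3$ and $\est(Z^\vee)=432$.
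\end{theorem*}

The closest earlier phenomenon is Batyrev's discovery that this test can fail for hypersurfaces with non-reflexive Newton polytopes \cite{Bat17}. Our example shows that reflexivity in the broken line sense does not prevent such a failure. In the example, $Z^\vee$ is mirror to a smoothing of $Z$. We do not prove a corrected mirror theorem, and we leave open whether one holds in general after smoothing.

\subsection{Organization of the paper}
In \S\ref{sec:prelim} we recall the properties of theta functions that we use and match polytopes with polarized minimal models. Faces and vertices are treated in \S\ref{sec:faces}, and polar duality in \S\ref{sec:polar}. The example occupies \S\ref{sec:example}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Theta functions}
We follow the conventions of \cite[\S\S2--3]{BCMN}. Under our assumptions the cluster ensemble map identifies $\cV^\vee$ with $\cV$, compatibly with theta functions. Every statement below therefore also holds with the roles of $\cV$ and $\cV^\vee$ exchanged.

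Write $\cO(\cV)=H^0(\cV,\cO_\cV)$. A seed $\seed$ identifies $\Trop_\Z(\cV^\vee)$ with the character lattice $M$ of the seed torus. Let $C^+\subset M_\R$ be the positive chamber. We use the following results of \cite{GHKK}.
\begin{enumerate}
\item[(T1)] The theta functions $\tf_p$, for $p\in\Trop_\Z(\cV^\vee)$, form a basis of $\cO(\cV)$ with non-negative structure constants, and $\tf_0=1$. In every seed they are Laurent polynomials with non-negative coefficients.
\item[(T2)] In the coordinates of $\seed$, the product $\tf_p\tf_q$ equals $\tf_{p+q}$ plus terms that are larger in the opposite dominance order.
\item[(T3)] If $c\in C^+\cap M$, then $\tf_c=z^c$. If $c$ lies in the interior of $C^+$, the coefficient of $z^c$ in any $f\in\cO(\cV)$ equals the coefficient of $\tf_c$ in $f$.
\item[(T4)] The cone $-C^+$ is the positive chamber of another seed.
\end{enumerate}
The second half of (T3) is the formula \cite[Proposition 6.4]{GHKK} for structure constants, applied to $\tf_p\tf_0$. Property (T4) is the existence of a green-to-red sequence.

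Let $\supp f$ be the set of labels in the theta expansion of $f$. A closed set $S\subset\Trop_\R(\cV^\vee)$ is \textbf{positive} if $\supp(\tf_p\tf_q)\subset(k+l)S$ for all positive integers $k,l$ and all integral $p\in kS$, $q\in lS$. By \cite[Theorem 6.1]{CMN}, this is equivalent to broken line convexity. By (T2), the rational points of a positive set are closed under rational convex combinations in every seed.

\subsection{The tropical pairing}
We view a rational point $v$ of $\Trop_\R(\cV)$ as a valuation on $\C(\cV)$. It is monomial on every seed torus. In the same way, with the sign convention of \cite[\S4]{BCMN}, a rational point of $\Trop_\R(\cV^\vee)$ is a valuation on $\C(\cV^\vee)$.

\begin{theorem}\cite{CMMM}\label{thm:CMMM}
For integral tropical points $v$ and $p$, and for finite sums of theta functions,
\[
v\Big(\sum a_q\tf_q\Big)=\min_{a_q\ne0}v(\tf_q)
\qquad\text{and}\qquad
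v(\tf_p)=p(\tf_v).
\]
\end{theorem}

Put $\lra{v,p}=v(\tf_p)$. By tropicalization and homogeneity, this pairing is defined whenever one argument is rational. In any seed it is a concave, rational piecewise linear function of the other argument. If $v\ne0$ is integral, then $\tf_v$ is not constant, so $\lra{v,p}<0$ for some $p$.

\subsection{Polytopes and minimal models}
Let $\Omega$ be the volume form of $\cV$, and put $U=\Spec\cO(\cV)$. The ring $\cO(\cV)$ is the intersection of the Laurent rings of a seed and its neighbours \cite[Corollary 1.9]{BFZ}. So it is normal, and every prime divisor of $U$ is a divisor on a seed torus. In particular, $\Omega$ has no zeros or poles on $U$.

A \textbf{minimal model} of $\cV$ is a normal projective variety $Y$ containing $U$ as an open subset, such that $\Omega$ has a simple pole along every prime divisor $D_i\subset Y\setminus U$. With $D=\sum D_i$ we have $K_Y+D\sim0$. The log discrepancy of $(Y,D)$ along a divisor $E$ over $Y$ is $1+\ord_E\Omega$, as it is for a toric compactification of a seed torus. Hence $(Y,D)$ is log canonical, and its log canonical centres are the centres of the non-zero rational points of $\Trop_\R(\cV)$.

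\begin{definition}
A \textbf{polytope} is a bounded set of the form
\begin{equation}\label{eq:P}
P=\{p\in\Trop_\R(\cV^\vee)\mid\lra{w_j,p}\ge-1\text{ for }j=1,\dots,n\},
\end{equation}
where the $w_j$ are rational points of $\Trop_\R(\cV)$. For rational $v$, set
\[
h(v)=\min_{p\in P}\lra{v,p},\qquad F_v=\{p\in P\mid\lra{v,p}=h(v)\}.
\]
The sets $F_v$ are the \textbf{faces} of $P$. A \textbf{vertex} is a face consisting of one point, and $P$ is a \textbf{lattice polytope} if its vertices are integral.
\end{definition}

Our polytopes contain the origin in their interior, so $h(v)<0$ for $v\ne0$. In a seed, $P$ becomes a rational convex polytope $P_\seed$. The minimum locus of a concave function on $P_\seed$ is a union of faces of $P_\seed$. Therefore $P$ has finitely many faces, and rational points are dense in each of them. A vertex of $P_\seed$ need not be a vertex of $P$.

Define
\[
R_P=\bigoplus_{k\ge0}\ \bigoplus_{p\in(kP)(\Z)}\C\,\tf_pt^k\subset\cO(\cV)[t].
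\]
By Theorem \ref{thm:CMMM}, an element $ft^k$ lies in $R_P$ exactly when $w_j(f)\ge-k$ for all $j$. So $R_P$ is a normal graded domain, and $P$ is positive. Gordan's lemma and (T2) show that $R_P$ is finitely generated, since its graded pieces have finite dimension. Put $Y_P=\Proj R_P$.

\begin{lemma}\label{lem:centre}
The homogeneous ideal $\mathfrak p_v$ of the centre of $v$ on $Y_P$ is spanned by the $\tf_pt^k\in R_P$ with $p\notin kF_v$.
\end{lemma}

\begin{proof}
The rule $ft^k\mapsto v(f)-kh(v)$ defines a homogeneous valuation extending $v$. It is non-negative on $R_P$ and vanishes on an element of positive degree. The ideal of the centre is therefore spanned by the homogeneous elements of positive value. Theorem \ref{thm:CMMM} gives the stated basis.
\end{proof}

The next proposition combines the constructions of \cite[\S8]{GHKK} and \cite[\S6]{BCMN}.

\begin{proposition}\label{prop:dictionary}
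The variety $Y_P$ is a minimal model of $\cV$. After renumbering, its boundary divisors satisfy $\ord_{D_i}=c_iw_i$ with $c_i>0$ and $h(w_i)=-1$. The divisor $D_P=\sum c_iD_i$ is ample, its section ring is $R_P$, and $\Delta_{\mathrm{BL}}(D_P)=P$. Every minimal model with an ample $\Q$-Cartier boundary divisor with positive coefficients arises in this way.
\end{proposition}

\begin{proof}
The origin is interior to $P$, so the open set $\{t\ne0\}$ is $U$. For $k>0$, a power of $ft^k\in R_P$ is divisible by $t$ exactly when $w_j(f)>-k$ for all $j$. Hence
\[
\sqrt{tR_P}=\bigcap_{h(w_j)=-1}\mathfrak p_{w_j}.
\]
Each component $D_i$ of $\{t=0\}$ is thus the centre of some $w_i$ with $h(w_i)=-1$. It is a divisor on a normal variety, so $\ord_{D_i}=c_iw_i$ for some $c_i>0$. In particular, $\Omega$ has a simple pole along it.

For sufficiently divisible $m$, the sheaf $\cO(m)$ is an ample line bundle whose space of sections is $(R_P)_m$. The section $t^m$ has divisor $mD_P$. If $\divi f+kD_P\ge0$, then $f^mt^{mk}\in R_P$, and so $ft^k\in R_P$. Thus $R_P$ is the section ring of $D_P$, and the inequalities of the boundary divisors suffice in \eqref{eq:P}. Since $P$ is positive, it equals $\Delta_{\mathrm{BL}}(D_P)$.

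Conversely, given $Y$ and an ample divisor $\sum c_iD_i$, take $w_i=\ord_{D_i}/c_i$. The resulting set $P$ is bounded because $Y$ has only constant regular functions. By Theorem \ref{thm:CMMM}, the section ring is $R_P$.
\end{proof}

\section{Faces and vertices}\label{sec:faces}

\subsection{The strata of the boundary}

\begin{theorem}\label{thm:faces}
Let $P$ be a polytope.
\begin{enumerate}
\item Sending $F_v$ to the centre of $v$ is a bijection from the proper faces of $P$ to the log canonical centres of $(Y_P,D)$. It preserves inclusions and dimensions.
\item Every face contains a vertex.
\item Let $q$ be a vertex and $y\in Y_P$ the corresponding point. For $k\ge1$, the point $kq$ is integral if and only if $kD_P$ is Cartier near $y$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma \ref{lem:centre}, we have $\mathfrak p_v\supset\mathfrak p_w$ if and only if $F_v\subset F_w$. The Hilbert function of $R_P/\mathfrak p_v$ counts the integral points of $kF_v$, so the dimensions agree.

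(2) Let $v$ be integral. Choose $m$ such that $(R_P)_m$ embeds $Y_P$ in a projective space. Fix a seed, and let $E\subset M$ be the finite set of exponents of the $\tf_p$ with $p\in mP$. Choose an integral linear form $w$ that is injective on $E$, and put $v'=Nv+w$ for $N\gg0$. Then $v'$ is injective on $E$ and refines the preorder that $v$ defines on $E$.

The numbers $v'(\tf_p)$, for $p\in(mP)(\Z)$, are pairwise distinct. Otherwise two theta functions would have the same initial monomial, and a linear combination of them would have larger valuation. This contradicts Theorem \ref{thm:CMMM}.

So exactly one homogeneous coordinate is non-zero on the centre of $v'$, which is therefore a point. That coordinate also minimizes $v$. Hence the vertex $F_{v'}$ lies in $F_v$.

(3) Let $\mathfrak p$ be the ideal of $y$, and choose $m$ such that $\cO(m)=\cO(mD_P)$ is invertible and $mq$ is integral. Taking $m$-th powers shows that $ft^k\in R_P$ lies outside $\mathfrak p$ if and only if $\divi f+kD_P$ vanishes near $y$. By Lemma \ref{lem:centre}, such an element exists in degree $k$ exactly when $kq$ is integral. This proves one implication.

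Suppose that $kD_P$ is Cartier near $y$. For $n\gg0$, the sheaf $\cO(\lfloor kD_P\rfloor)\otimes\cO(mn)$ is globally generated. So $R_P/\mathfrak p$ is non-zero in degree $k+mn$, and $kq$ is integral.
\end{proof}

By part (2), for every rational $v$,
\begin{equation}\label{eq:h}
h(v)=\min\{\lra{v,q}\mid q\text{ is a vertex of }P\}.
\end{equation}

\subsection{The broken line convex hull of the vertices}
The sections labelled by the vertices can have common zeros, so $R_P$ need not be integral over the algebra they generate. We use positivity to pass from \eqref{eq:h} to a statement about products of theta functions.

\begin{theorem}\label{thm:hull}
Every polytope is the broken line convex hull of its vertices. In particular, if $D_P$ is Cartier, then $P$ is a lattice polytope and $P=\bconv(P(\Z))$.
\end{theorem}

\begin{proof}
Let $S\subset P$ be the broken line convex hull of the vertices. It is closed and positive, so it is enough to show that it contains every rational point $p\in P$. Choose $N\geq1$ such that $Np$ and all $Nq$, for $q$ a vertex, are integral. Put
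\[
g=\sum_q\tf_{Nq}.
\]
Then $\supp(g^n)\subset nNS$ for all $n\ge1$.

Fix a seed. Let $E\subset M$ be the set of exponents of $g$, and let $\Lambda$ be its ordinary convex hull. By \eqref{eq:h}, the minimum on $\Lambda$ of an integral linear form $v$ is $v(g)=Nh(v)$. Hence $\Lambda$ contains the origin in its interior, and it contains every exponent of $\tf_{Np}$.

We first show that the origin is interior to $S$. Let $c\in\Lambda$ be a rational point in the interior of $C^+$. The coefficients of $g$ are positive, so $z^{nc}$ occurs in $g^n$ for some $n$. By (T3), $nc\in\supp(g^n)$, and thus $c/N\in S$. So $S$ contains a neighbourhood of the origin in $C^+$. This holds for every seed, and by (T4) it holds for $-C^+$. Taking convex combinations proves the claim.

Next put $C_0=d\Lambda\cap M$. By Carath\'eodory's theorem, a point of $(d+1)\Lambda$ is a non-negative combination of $d+1$ points of $E$ with coefficients adding up to $d+1$. One of these coefficients is at least $1$. Therefore
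\begin{equation}\label{eq:cara}
(\Lambda\cap M)+C_0\subset E+C_0.
\end{equation}
Let $C$ be an integral translate of $C_0$ such that $C+\Lambda\subset C^+$, and put
\[
b=\sum_{c\in C}z^c=\sum_{c\in C}\tf_c.
\]
All exponents of $\tf_{Np}b$ and of $gb$ lie in $C^+$. By (T3), their Laurent expansions are their theta expansions. So \eqref{eq:cara} gives $\supp(\tf_{Np}b)\subset\supp(gb)$.

The structure constants are non-negative. Multiplication by a non-negative combination of theta functions therefore preserves such inclusions. By induction,
\[
\supp(\tf_{Np}^{\,n}b)\subset\supp(g^nb)\qquad\text{for all }n\ge1.
\]
Choose $k$ with $C\subset kS$, and fix $c\in C$. The left side contains $nNp+c$ by (T2). The right side lies in $(nN+k)S$. Dividing by $nN+k$ and letting $n\to\infty$ gives $p\in S$.

The last assertion follows from Theorem \ref{thm:faces}(3).
\end{proof}

\section{Polar duality}\label{sec:polar}

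\subsection{The polar of a polytope}
The \textbf{polar} of a polytope $P$ is
\[
P^\circ=\{v\in\Trop_\R(\cV)\mid\lra{v,q}\ge-1\text{ for every vertex }q\text{ of }P\}.
\]
By \eqref{eq:h}, a rational point $v$ lies in $P^\circ$ exactly when $h(v)\ge-1$. As $h(v)<0$ for $v\ne0$, the set $P^\circ$ is bounded. It is thus a polytope for $\cV^\vee$.

\begin{proposition}\label{prop:polar}
We have $P^{\circ\circ}=P$. The vertices of $P^\circ$ are the points $\ord_{D_i}/c_i$, where $D_P=\sum c_iD_i$. The posets of proper faces of $P$ and $P^\circ$ are opposite.
\end{proposition}

\begin{proof}
Rational points of $P$ and $P^\circ$ pair to at least $-1$, so $P\subset P^{\circ\circ}$. The points $w_j$ of \eqref{eq:P} lie in $P^\circ$. Together with \eqref{eq:h} for $P^\circ$, this gives the other inclusion.

Thus $P$ is cut out by the inequalities attached to the vertices of $P^\circ$. By Proposition \ref{prop:dictionary}, each $\ord_{D_i}/c_i$ is one of these vertices. Conversely, let $v$ be a vertex of $P^\circ$. It is the unique minimizer on $P^\circ$ of some $\lra{\cdot,p}$, and we scale $p$ so that the minimum is $-1$. Then $p\in\partial P$, so $\lra{\ord_{D_i}/c_i,p}=-1$ for some $i$. Uniqueness gives $v=\ord_{D_i}/c_i$.

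Let $F$ be a proper face of $P$, and let $G$ be a face not containing $F$. By Lemma \ref{lem:centre}, the integral points of the dilations of $F\cap G$ give a basis of the coordinate ring of the intersection of the two centres. The centre of $F$ is irreducible, so $\dim(F\cap G)<\dim F$. Hence there is a rational point $p\in F$ lying in no such $G$.

For rational $v\in P^\circ$, the condition $\lra{v,p}=-1$ then says that $\lra{v,\cdot}=-1$ on all of $F$. So the face $F^*$ of $P^\circ$ defined by $p$ depends only on $F$, and $F\mapsto F^*$ reverses inclusions. By symmetry, $F\subset F^{**}$. If $F=F_v$ with $h(v)=-1$, then $v\in F^*$, and so $F^{**}\subset F$.
\end{proof}

\begin{definition}
A polytope $P$ is \textbf{reflexive} if $P$ and $P^\circ$ are lattice polytopes. A minimal model $Y$ is \textbf{Fano} if $-K_Y$ is $\Q$-Cartier and ample.
\end{definition}

\begin{theorem}\label{thm:polar}
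The map $P\mapsto Y_P$ is a bijection from reflexive polytopes to Fano minimal models whose canonical divisor is Cartier at every zero-dimensional log canonical centre. Consequently, $Y_P\mapsto Y_{P^\circ}$ is a bijection between such models of $\cV$ and of $\cV^\vee$. Corresponding models have opposite posets of log canonical centres.
\end{theorem}

\begin{proof}
The points $\ord_{D_i}$ are primitive. By Proposition \ref{prop:polar}, the polar $P^\circ$ is a lattice polytope if and only if every $1/c_i$ is an integer. If $P$ is a lattice polytope, then $c_i=-h(\ord_{D_i})$ is an integer by \eqref{eq:h}. So $P$ is reflexive if and only if it is a lattice polytope and $D_P=D$. Since $D\sim-K_{Y_P}$, the theorem follows from Proposition \ref{prop:dictionary}, Theorem \ref{thm:faces} and Proposition \ref{prop:polar}.
\end{proof}

\subsection{Anticanonical divisors}

\begin{theorem}\label{thm:CY}
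Let $P$ be reflexive and $d\ge3$. Then $Y_P$ has canonical singularities. A general $Z\in|-K_{Y_P}|$ is irreducible and normal, has canonical singularities, and satisfies $K_Z\sim0$ and $H^i(Z,\cO_Z)=0$ for $0<i<d-1$.
\end{theorem}

\begin{proof}
Write $Y=Y_P$ and $Z=\divi f+D$, where $f$ is a general linear combination of the $\tf_p$ with $p\in P(\Z)$. Let $Y'\to Y$ be a log resolution of $(Y,D)$ on which the moving part of $|D|$ is free. The member $Z'$ of the moving part defined by $f$ is smooth.

Let $E$ be an exceptional divisor or the strict transform of a component of $D$. Since $f$ is general and $\tf_0=1$,
\[
\ord_Ef=\min_{p\in P(\Z)}\ord_E\tf_p\le0.
\]
If $\Omega$ has a pole along $E$, this pole is simple and $\ord_E$ is a non-zero integral tropical point. The vertices of $P$ are integral, so \eqref{eq:h} gives $\ord_Ef=h(\ord_E)\le-1$. In all cases $\ord_E(\Omega/f)\ge0$.

The divisor of $\Omega/f$ is therefore $-Z$ on $Y$, and it is $-Z'$ plus an effective exceptional divisor on $Y'$. Hence $(Y,Z)$ is canonical and purely log terminal. It follows that $Y$ is canonical and that $Z$ is normal \cite[Proposition 5.51]{KM}. The divisor $Z$ is ample, hence connected, hence irreducible.

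By adjunction, the divisor of the residue of $\Omega/f$ on $Z$ is minus the different, and the different is effective. The residue is regular on $Z'$, so the different vanishes. Thus $K_Z\sim0$ and $Z$ is canonical.

Finally, $H^i(Y,\cO_Y)=0$ for $i>0$ by Kawamata--Viehweg vanishing. By Serre duality, $H^i(Y,\cO_Y(-Z))=0$ for $i<d$. The ideal sequence of $Z$ gives the last claim.
\end{proof}

\begin{remark}
Canonical Fano varieties of a given dimension are bounded \cite{Bir}. So the varieties $Y_P$, for all reflexive polytopes of all cluster varieties $\cV$ of dimension $d$, belong to finitely many families.
\end{remark}

\section{A pair of Calabi--Yau threefolds}\label{sec:example}

We use three standard properties of the stringy Euler number \cite{Bat98,DL}.
\begin{itemize}
\item It is the same for birational projective varieties with canonical singularities and trivial canonical class.
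\item It is the integral of a local invariant with respect to the Euler characteristic. At a Gorenstein abelian quotient singularity, this invariant is the order of the group.
\item At a canonical Gorenstein point, the local invariant is obtained from the motivic volume of the arcs centred there, measured by a local generator of the canonical sheaf. When this volume is a rational function of the Lefschetz class $\mathbb L$, the invariant is its limit as $\mathbb L\to1$.
\end{itemize}

\subsection{The minimal model}
Give the coordinates $T_1,T_2,W,X,u,u'$ the weights $1,1,8,10,20,20$, and set
\[
Y=\{uu'=X^4+W^5\},\qquad\tau=T_1T_2WX,\qquad D=\{\tau=0\}.
\]
The Laurent monomials of degree zero in $T_1,T_2,W,X$ form the lattice dual to
\[
N=\Z^4/\Z(1,1,8,10).
\]
The monomial $y=W^5/X^4$ is primitive in this lattice. Put $x=u/\tau$ and $x'=u'\tau/X^4$. Then
\[
Y\setminus D\cong\{xx'=1+y,\ y\ne0\}\times(\C^*)^2.
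\]
This is $\Spec\cO(\cV)$ for a cluster variety $\cV$ of type $A_1$ with three frozen directions. Our standing assumptions hold, since we can take the standard symplectic form on $\Z^4$ as the skew form.

The form $\Omega$ is, up to a scalar, the Poincar\'e residue form of the hypersurface divided by $\tau$. It has simple poles along the four components of $D$, and $-K_Y=\cO(20)$. The sections $u,u',T_1^{20},T_2^{20},X^2$ have no common zero on $Y$. Thus $-K_Y$ is Cartier, ample and base point free. By Theorem \ref{thm:polar}, the polytope $P=\Delta_{\mathrm{BL}}(D)$ is reflexive.

Let $Z\subset Y$ and $Z^\vee\subset Y_{P^\circ}$ be general anticanonical divisors.

\begin{theorem}\label{thm:example}
We have $\est(Z)=-496/3$ and $\est(Z^\vee)=432$. In particular, $Z$ and $Z^\vee$ do not have mirror stringy $E$-functions.
\end{theorem}

We compare both threefolds with a general hypersurface $H$ of degree $40$ in $\PP(1,1,8,10,20)$, whose coordinates we call $T_1,T_2,W,X,u$. Every weight divides $40$, so the Newton polytope of $H$ is a reflexive simplex in the usual sense. Let $\nabla$ be its polar simplex.

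\subsection{The polar threefold}

\begin{lemma}\label{lem:dual}
The threefold $Z^\vee$ is birational to a general hypersurface with Newton polytope $\nabla$, that is, to a Batyrev mirror of $H$.
\end{lemma}

\begin{proof}
Write an integral tropical point of $\cV$ as $v=(\alpha,n)\in\Z\oplus N$, where $\alpha=v(x)$ and $n=(n_1,n_2,n_W,n_X)$. Put
\[
|n|=n_1+n_2+n_W+n_X,\qquad\mu=\min(4n_X,5n_W).
\]
In type $A_1$, the theta functions on $\cV$ are $x^az^m(1+y)^{\max(0,-a)}$, for $a\in\Z$ and $m\in N^*$. Those on $\cV^\vee$, written in the characters $\eta^\alpha\zeta^n$ of a seed torus, are
\[
\tf_{(\alpha,n)}=\eta^\alpha\zeta^n(1+\eta)^{\max(0,-v(y))}=\eta^\alpha\zeta^n(1+\eta)^{4n_X-\mu}.
\]

The point $v$ lies in $P^\circ$ if and only if $v(s/\tau)\ge-1$ for every monomial $s$ of degree $20$. For $s=u,u',T_1^{20},T_2^{20}$, these conditions read
\begin{equation}\label{eq:four}
-1\le\alpha\le\mu-2|n|+1,\qquad20n_i-|n|\ge-1\quad(i=1,2).
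\end{equation}
Let $B$ be the span of the $\tf_v$ satisfying \eqref{eq:four}. For fixed $n$ the exponent $\alpha+1$ runs over an interval starting at $0$, so we may replace powers of $\eta$ by powers of $1+\eta$. Thus $\eta B$ has a basis consisting of the functions $\zeta^n(1+\eta)^k$ with
\begin{equation}\label{eq:k}
4n_X-\mu\le k\le4n_X-2|n|+2,\qquad20n_i-|n|\ge-1.
\end{equation}
These functions are characters of the torus with coordinates $(\zeta,1+\eta)$.

Set $n_u=4n_X-|n|+1-k$. Then $(n,k)\mapsto(n,n_u)$ is an affine lattice isomorphism from $N\oplus\Z$ to $\Z^5/\Z(1,1,8,10,20)$. Put $c=|n|+n_u-1$. The conditions \eqref{eq:k} say that the five integers
\[
e_X=4n_X-c,\quad e_W=5n_W-c,\quad e_u=2n_u-c,\quad e_i=20n_i+n_u-c
\]
are non-negative. They satisfy
\[
5e_X+4e_W+9e_u+e_1+e_2=20,\qquad e_1\equiv e_2\pmod{20}.
\]
The simplex $\nabla$ is defined by $e_X,e_W,e_u\ge0$ together with $40n_i-c=2e_i-e_u\ge0$. So its lattice points satisfy \eqref{eq:k}.

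Conversely, suppose that an integral solution of \eqref{eq:k} has $2e_i<e_u$ for some $i$. Since $e_u\le2$, this forces $e_i=0$ and $e_u\in\{1,2\}$. The congruence then gives $e_1=e_2=0$. So $5e_X+4e_W$ is $11$ or $2$, which is impossible. Hence the integral solutions of \eqref{eq:k} are exactly the lattice points of $\nabla$.

It remains to check the conditions $v(s/\tau)\ge-1$ for the other monomials $s$ of degree $20$. They involve only $T_1,T_2,W,X$. The inequality for $s$ is the one attached to the degree $40$ monomial $us$, so it holds on $\nabla$. Thus $B$ is the full space of anticanonical sections of $Y_{P^\circ}$. Since $Z^\vee$ is irreducible by Theorem \ref{thm:CY}, the lemma follows.
\end{proof}

\subsection{The stringy Euler numbers}

\begin{lemma}\label{lem:local}
The local stringy Euler number of $\{uu'=X^4+W^5\}\subset\C^4$ at the origin is $7/3$.
\end{lemma}

\begin{proof}
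The form $u^{-1}du\wedge dX\wedge dW$ generates the canonical sheaf. Fix an arc $(X,W)$ centred at the origin on which $X^4+W^5$ has order $m$. The order of $u$ can be any of $1,\dots,m-1$, and each choice has volume $1-\mathbb L^{-1}$ for the form $du/u$. The volume we need is therefore
\[
(1-\mathbb L^{-1})\int(m-1),
\]
where the integral is over the arcs $(X,W)$ centred at the origin.

Write $m=\min(4\ord X,5\ord W)+\delta$. The integral of $\min(4\ord X,5\ord W)-1$ is
\[
\sum_{j\ge2}\mathbb L^{-\lceil j/4\rceil-\lceil j/5\rceil}.
\]
We can have $\delta>0$ only if $(\ord X,\ord W)=(5k,4k)$ for some $k\ge1$. The leading coefficients must then lie on the curve $X^4+W^5=0$ in $(\C^*)^2$, which is a smooth copy of $\C^*$. For $j\ge1$, the locus where these orders occur and $\delta\ge j$ has measure $(\mathbb L-1)\mathbb L^{-9k-j-1}$. Summing over $j$ and $k$, the total volume is
\[
(1-\mathbb L^{-1})\Big(\sum_{j\ge2}\mathbb L^{-\lceil j/4\rceil-\lceil j/5\rceil}+\sum_{k\ge1}\mathbb L^{-9k-1}\Big).
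\]
The first sum splits into $20$ geometric series of ratio $\mathbb L^{-9}$, and the second is one more such series. The limit as $\mathbb L\to1$ is $21/9$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
We first compute $\est(H)$ on the Fermat hypersurface, whose exponents are $(r_i)=(40,40,5,4,2)$. Let $I$ be a set of at least two coordinates, and let $g_I$ be the greatest common divisor of their weights. The stratum on which exactly these coordinates are non-zero has isotropy of order $g_I$ and Euler characteristic $\frac{g_I}{40}\prod_{i\in I}(-r_i)$. Hence
\[
\est(H)=\frac1{40}\sum_{|I|\ge2}g_I^2\prod_{i\in I}(-r_i)=\frac{-18160+880}{40}=-432.
\]
Here $-18160$ comes from the sets containing $T_1$ or $T_2$, and $880=80+160+800-160$ comes from the others. By Lemma \ref{lem:dual} and the toric mirror theorem \cite{Bat94,BB}, we get $\est(Z^\vee)=432$.

The threefold $Z$ is cut out on $Y$ by an equation $au+bu'=g(T_1,T_2,W,X)$, with $a,b$ and $g$ general. Eliminating $u'$ presents $Z$ as a hypersurface of degree $40$ in $\PP(1,1,8,10,20)$.

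The affine cone over $Y$ is smooth away from $u=u'=W=X=0$. By Bertini's theorem, $Z$ is quasi-smooth away from the $20$ points of this line at which $g$ vanishes. These points have trivial isotropy. They are simple zeros of $g(T_1,T_2,0,0)$, so at each of them $Z$ has the singularity of Lemma \ref{lem:local}. Its Milnor number is $3\cdot4=12$, and its Milnor fibre has Euler characteristic $-11$.

A small general deformation of the degree $40$ equation smooths these points. Outside small balls around them it leaves the orbifold unchanged up to diffeomorphism. Therefore
\[
\est(Z)=\est(H)+20\Big(\frac73+11\Big)=-\frac{496}{3}.\qedhere
\]
\end{proof}

\begin{remark}
The $20$ points come from a curve of singularities in the boundary of $Y$. A Gorenstein toric fourfold has a crepant partial resolution that is smooth in codimension three, so a general anticanonical divisor has a crepant resolution. Here $\est(Z)$ is not an integer, and $Z$ has none. A mirror theorem for reflexive cluster polytopes must therefore restrict the singularities of the models, or use invariants other than the stringy Hodge numbers of their general anticanonical divisors.
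\end{remark}

\end{document}
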